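\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}

\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TAP}{TAP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{The TAP equations for the pure states\\ of arbitrary mixed $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

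\begin{abstract}
Thouless, Anderson, and Palmer (TAP) predicted that the local magnetizations of a pure state of a mean-field spin glass solve a closed system of equations. Chen and Tang proved this, on average over the sites, for generic mixed $p$-spin models with a positive external field. We prove it for every mixture, even or not, at every temperature and external field. The main step is to show, without ultrametricity, that the self-overlap of the pure states is always the largest point in the support of the Parisi measure. We also decompose the Gibbs measure of every such model into states whose magnetizations satisfy all $N$ equations simultaneously, with error $N^{-1/6+o(1)}$.
\end{abstract}

\section{Introduction}

Two theories describe mean-field spin glasses at low temperature. In Parisi's ansatz, the Gibbs measure is a mixture of pure states, see \cite{MPV,Pan13,Tal11}. In the approach of Thouless, Anderson, and Palmer \cite{TAP}, a state is represented by its vector of local magnetizations, which should solve a system of $N$ self-consistent equations. Chen and Tang \cite{CT} connected the two descriptions for generic mixed $p$-spin models. A generic model has infinitely many interaction orders, so their theorem does not apply to the Sherrington-Kirkpatrick (SK) model or to any pure $p$-spin model.

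The purpose of this paper is to remove that assumption. Let $h\in\mathbb R$, and let $\beta=(\beta_p)_{p\ge2}$ be a nonnegative sequence with $0<\sum_p2^p\beta_p^2<\infty$. For $x\in[-1,1]^N$, set
\[
X_N(x)=\sum_{p\ge2}\frac{\beta_p\sqrt{p!}}{N^{(p-1)/2}}\sum_{1\le i_1<\cdots<i_p\le N}g_{i_1,\ldots,i_p}x_{i_1}\cdots x_{i_p},\qquad H_N(x)=X_N(x)+h\sum_{i=1}^Nx_i,
\]
where the $g$'s are i.i.d. standard Gaussian. This has the same law as the Hamiltonian in \cite{CT}. Put $\zeta(s)=\sum_p\beta_p^2s^p$, $R(x,x')=N^{-1}\sum_ix_ix_i'$, and $\|x\|^2=R(x,x)$. The Gibbs measure on $\Sigma_N=\{-1,1\}^N$ is $G_N=e^{H_N}/Z_N$. We write $\la\cdot\ra$ for the average over independent replicas $\sigma^1,\sigma^2,\ldots$ from $G_N$, and $R_{\ell\ell'}=R(\sigma^\ell,\sigma^{\ell'})$. The limit $F$ of $N^{-1}\log Z_N$ is given by the Parisi formula \cite{Tal06,Pan14}, whose unique minimizer \cite{AC} is the Parisi measure $\mu_P$. Let $q_P=\max\supp\mu_P$.

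Following \cite{CP,CT}, the pure state of a sample $\alpha\sim G_N$ is the ball
\[
\Sigma_N^\alpha=\{\sigma\in\Sigma_N:R(\sigma,\alpha)>q_P-\epsilon\},
\]
and $\la\cdot\ra^\alpha$ is the average under $G_N$ conditioned on this ball. The cavity field at site $i$ is $\partial_iX_N$, and the residual of the $i$-th TAP equation at $m\in[-1,1]^N$ is
\begin{equation}\label{residual}
T_i(m)=m_i-\tanh\Bigl(\partial_iX_N(m)+h-\zeta''(\|m\|^2)\bigl(1-\|m\|^2\bigr)m_i\Bigr).
\end{equation}

\begin{theorem}[TAP equations]\label{thm:main}
For every $\beta$ and $h$, there is a constant $K$ such that for all $\epsilon>0$,
\[
\limsup_{N\to\infty}\E\Bigl\la\bigl|T_N(\la\sigma\ra^\alpha)\bigr|^2\Bigr\ra\le K\epsilon.
\]
\end{theorem}

The theorem of \cite{CT} states that the left-hand side vanishes as $\epsilon\downarrow0$ along suitable sequences, if the model is generic and $h>0$. There, genericity supplies ultrametricity and the convergence of the overlap to $\mu_P$. To our knowledge, neither property is known for non-generic models with odd interactions. We replace them by the next result, which identifies $q_P$ as the Edwards-Anderson parameter of every mixed model.

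\begin{theorem}[Radius of the pure states]\label{thm:EA}
For every $\beta$, $h$, and $\epsilon>0$,
\begin{gather}
\lim_{N\to\infty}\E\bigl\la\one_{\{R_{12}>q_P+\epsilon\}}\bigr\ra=0,\label{EA1}\\
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\E\bigl\la\one_{\{G_N(\Sigma_N^\alpha)<\delta\}}\bigr\ra=0.\label{EA2}
\end{gather}
\end{theorem}

By symmetry, Theorem \ref{thm:main} controls the average of $T_i^2$ over the sites. At high temperature, Talagrand \cite{Tal11} proved that all $N$ equations hold simultaneously. We obtain such a statement at all temperatures by using a finer decomposition. Given $t\in[1,N]$, let $s$ be uniform on $[0,t/N]$ and let $z$ be standard Gaussian in $\mathbb R^N$, independent of each other and of the disorder and $\alpha$. Set
\begin{equation}\label{defy}
y=s\alpha+\sqrt s\,z,\qquad G_N^y(\sigma)\propto G_N(\sigma)e^{y\cdot\sigma}.
\end{equation}
Then $G_N^y$ is the conditional law of $\alpha$ given the disorder and $(s,y)$, so $G_N$ is exactly a mixture of the measures $G_N^y$. We call them the \emph{localized states} and denote their averages by $\la\cdot\ra^y$.

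\begin{theorem}[Simultaneous TAP equations]\label{thm:sup}
Let $t=N^{2/3}$ and $m=\la\sigma\ra^y$. For every $\beta$, $h$, and $\eta\in(0,1/6)$, there is a constant $K$ such that, with probability at least $1-KN^{-\eta}$,
\[
\max_{1\le i\le N}|T_i(m)|\le N^{-1/6+\eta}\quad\mbox{and}\quad\bigl\la(R_{12}-\|m\|^2)^2\bigr\ra^y\le N^{-1/3+\eta}.
\]
\end{theorem}

These are the equations \eqref{residual} of the original model, in which $y$ does not appear. We do not prove a simultaneous statement for the balls $\Sigma_N^\alpha$, and we do not claim that the exponent $1/6$ is optimal. The two kinds of states are compared in Remark \ref{rem:compare}.

\subsection{Related works}

{\noindent\bf The TAP Equations.} High temperature proofs were given by Talagrand \cite{Tal11}, Chatterjee \cite{Cha}, and Adhikari-Brennecke-von Soosten-Yau \cite{ABSY}. At low temperature, Auffinger-Jagannath \cite{AJ} obtained the related M\'ezard-Virasoro equations, and Chen-Tang \cite{CT} obtained the equations \eqref{residual}. Both works assume genericity and treat a typical site.

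\smallskip
{\noindent\bf Overlaps in Non-generic Models.} Aronow-Lopatto \cite{AL} recently identified the limiting overlap array of all mixed \emph{even} models, including the SK model. For these models Theorem \ref{thm:EA} follows from their work, and one can expect to reach the conclusion of \cite{CT} from it as well. Our Section \ref{sec:upper} shares two ideas with \cite{AL}: free energy comparisons determine the law of a cavity magnetization before the overlaps are known, and the possible self-overlaps solve a scalar equation with few solutions. They then use the joint law of two magnetizations at an arbitrary overlap. We use only the law of one magnetization, together with an analytic continuation argument, and this allows odd interactions. We do not identify the overlap distribution below $q_P$.

\smallskip
{\noindent\bf The TAP Free Energy.} We rely on two results valid for all mixtures: the soft-spin Parisi formula of Chen-Panchenko \cite{CP} and the generalized TAP correction of Chen-Panchenko-Subag \cite{CPS}. The temperature variation in Section \ref{sec:lower} follows the computation of the energy of TAP states in \cite{CPS2}.

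\smallskip
{\noindent\bf Stochastic Localization.} The decomposition \eqref{defy} is Eldan's stochastic localization \cite{Eld}, in the form of El Alaoui-Montanari \cite{EM}. It has been combined with the TAP equations for sampling at high temperature, starting with \cite{EMS}. We run it only for a vanishing time.

\subsection{Organization of the paper}

Section \ref{sec:sketch} fixes notation and outlines the argument. Section \ref{sec:cavity} derives the TAP equations for the localized states and proves Theorem \ref{thm:sup}. Sections \ref{sec:lower} and \ref{sec:upper} bound the self-overlap from below and from above. Theorems \ref{thm:main} and \ref{thm:EA} are completed in Section \ref{sec:final}. A two-replica bound is proved in Appendix \ref{app}.

\section{Proof Sketch}\label{sec:sketch}

\subsection{Notations}

\begin{notation}
Constants $K$ may depend on $\beta$, $h$, and fixed auxiliary parameters, but never on $N$. A random quantity is $o(1)$ if it tends to zero in probability. We write $\nu(f)=\int f\,d\nu$, $\KL$ for relative entropy, and $|\cdot|$ for Euclidean and Hilbert-Schmidt norms. The normalization $N^{-1}$ in $R$ and $\|\cdot\|$ is kept for vectors with $N-1$ coordinates.
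\end{notation}

\begin{notation}
For a probability measure $\nu$ on $\Sigma_N$ or $\Sigma_{N-1}$ with mean $m$ and covariance matrix $C$, let
\[
\lambda(\nu)=\sup_{\|v\|\le1}\nu\bigl(R(v,\sigma-m)^2\bigr)=N^{-1}\|C\|_{\rm op}.
\]
With $q=\|m\|^2$, the variance of $R_{12}$ under $\nu^{\otimes2}$ is $N^{-2}(\tr C^2+2m\cdot Cm)$. Hence
\begin{equation}\label{pure}
\nu\bigl((R(\sigma,m)-q)^2\bigr)\le\lambda(\nu),\qquad\lambda(\nu)^2\le\nu^{\otimes2}\bigl((R_{12}-q)^2\bigr)\le2\lambda(\nu).
\end{equation}
\end{notation}

\begin{notation}
For a probability measure $\mu$ on $[0,1]$, write $\mu(s)=\mu([0,s])$. For $\theta\ge1$, let $\Phi_\mu^\theta$ solve the Parisi PDE
\begin{equation}\label{pde}
\partial_s\Phi_\mu^\theta=-\frac{\theta^2\zeta''(s)}2\bigl(\partial_{xx}\Phi_\mu^\theta+\mu(s)(\partial_x\Phi_\mu^\theta)^2\bigr),\qquad\Phi_\mu^\theta(1,x)=\log2\cosh x.
\end{equation}
Put $\Phi=\Phi^1_{\mu_P}$, so that $F=\Phi(0,h)-\frac12\int_0^1s\zeta''(s)\mu_P(s)ds$. The function $\Phi$ is Lipschitz in $s$, and is even, smooth, and strictly convex in $x$. Solutions of the PDE are monotone in the terminal condition and continuous in $\mu(\cdot)\in L^1$, see \cite{AC,JT}. Define
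\[
dY_s=\zeta''(s)\mu_P(s)\partial_x\Phi(s,Y_s)ds+\sqrt{\zeta''(s)}\,dB_s,\quad Y_0=h,\qquad\Gamma(u)=\E\tanh^2Y_u.
\]
For $u\ge q_P$, we have $\Phi(u,x)=\log2\cosh x+(\zeta'(1)-\zeta'(u))/2$.
\end{notation}

We also record a standard estimate. By the Sudakov-Fernique inequality, the injective norm of a standard Gaussian $p$-tensor on $\mathbb R^N$ has mean at most $p\sqrt N$. By Jensen's inequality, this persists if some entries are set to zero. Gaussian concentration then shows that $N^{-1}\max|X_N|$ is bounded in $L^2$ and that, with probability tending to one,
\begin{equation}\label{lip}
N^{-1}\max|X_N|\le K,\qquad\|\nabla X_N(x)-\nabla X_N(x')\|\le K\|x-x'\|\quad\forall x,x'\in[-1,1]^N.
\end{equation}
The Hamiltonians in \cite{CP,CPS} also contain the terms with repeated indices. Their sum has bounded variance at each point of $[-1,1]^N$, and after division by $N$ it is $K$-Lipschitz with high probability. A net argument shows that it is uniformly $o(N)$, so the free energy results of those papers apply to $X_N$.

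\subsection{Proof sketch of Theorem \ref{thm:main}}

{\noindent\bf Step 1: Cavity computation.} Localization makes $\lambda(G_N^y)$ small, while the disorder attached to any one site remains almost independent of the rest of the system. Two Gaussian inequalities then give the TAP equations for $\la\sigma\ra^y$, with bounds on all moments of the error. No information about $\mu_P$ is used.

\medskip
{\noindent\bf Step 2: The self-overlap is at least $q_P$.} We evaluate the energy difference $\la X_N\ra^y-X_N(\la\sigma\ra^y)$ by integration by parts, and also bound it using the TAP free energy. The two answers are compatible only if $\mu_P$ has no mass above $\|\la\sigma\ra^y\|^2$.

\medskip
{\noindent\bf Step 3: The overlap is at most $q_P$.} A two-replica bound confines the overlaps above $q_P$ to a discrete set. It does not exclude this set, since at a discontinuous phase transition such overlaps need not have any free energy cost. If they had positive probability, the limiting Gibbs measure would have isolated atoms. Step 2 identifies the density of the cavity field of such an atom as $\cosh x$ times an entire function. The cavity representation shows that this is impossible, by examining the zero $x=i\pi/2$ of $\cosh x$.

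\medskip
{\noindent\bf Step 4: Comparison of the states.} If $t\to\infty$ slowly, Steps 2 and 3 give $\|\la\sigma\ra^\alpha-\la\sigma\ra^y\|^2\le2\epsilon+o(1)$. The equations transfer to $\la\sigma\ra^\alpha$ by \eqref{lip}.

\section{The cavity equation for $\la\sigma\ra^y$}\label{sec:cavity}

Let $T_i^y$ be the residual \eqref{residual} with $h$ replaced by $h+y_i$. This section is devoted to the following estimate.

\begin{prop}[Cavity equation]\label{prop:cavity}
For $r\ge1$ and $\eta\in(0,1/2)$, there is a constant $K$ such that for every fixed $s\in[0,1]$ in \eqref{defy} and every $i$,
\[
\E\Bigl(\frac{|T_i^y(\la\sigma\ra^y)|}{(\lambda(G_N^y)+1/N)^{1/2-\eta}}\Bigr)^r\le K.
\]
\end{prop}

\subsection{Linear representation of the Hamiltonian}

Let $(\vartheta,M)$ be either $(\zeta,N)$ or $(\zeta',N-1)$, and write $\vartheta(s)=\sum_kc_k^2s^k$ with $c_k\ge0$. For $x\in[-1,1]^M$, define the vector
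\[
\Psi(x)=\Bigl(c_{|I|}\sqrt{|I|!}\,N^{-|I|/2}\prod_{i\in I}x_i\Bigr)_{\emptyset\ne I\subseteq\{1,\ldots,M\}}.
\]
In the first case, $X_N=\sqrt N\,g\cdot\Psi$. In the second, $\partial_NX_N=g'\cdot\Psi$, where $g'$ collects the disorders that involve site $N$.

\begin{lemma}\label{lem:Psi}
We have $|\Psi(x)|\le K$ and $|D\Psi(x)v|\le K\|v\|$ for all $v\in\mathbb R^M$. Let $\nu$ be a probability measure on $\Sigma_M$ with mean $m$, and put $q=\|m\|^2$ and $\lambda=\lambda(\nu)$. For any random variable $|U|\le1$ defined jointly with $\sigma\sim\nu$,
\begin{gather}
|\nu(\Psi)-\Psi(m)|^2\le K(\lambda+1/N),\label{Psi1}\\
\nu\bigl(U\,D\Psi(m)(\sigma-m)\cdot\Psi(\sigma)\bigr)=\nu(U)\vartheta'(q)(1-q)+O(\sqrt\lambda+1/N).\label{Psi2}
\end{gather}
\end{lemma}

\begin{proof}
Up to an isometry, the degree $k$ part of $\Psi(x)$ is $c_kN^{-k/2}x^{\otimes k}$ with the entries of repeated indices removed. This gives the first two bounds. At most $k^2N^{k-1}$ entries are removed, so for $v\in[-2,2]^M$,
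\begin{align*}
\Psi(x)\cdot\Psi(x')&=\vartheta(R(x,x'))+O(1/N),\\
D\Psi(x)v\cdot\Psi(x')&=\vartheta'(R(x,x'))R(v,x')+O(1/N).
\end{align*}
Thus the left-hand side of \eqref{Psi1} is $\nu^{\otimes2}\bigl(\vartheta(R_{12})-2\vartheta(R(\sigma^1,m))+\vartheta(q)\bigr)+O(1/N)$. Both overlaps have mean $q$, so Taylor's formula and \eqref{pure} give \eqref{Psi1}. The integrand in \eqref{Psi2} is $U\vartheta'(R(m,\sigma))(1-R(m,\sigma))+O(1/N)$, and \eqref{pure} applies again.
\end{proof}

\subsection{Derivation of the Onsager correction term}

In this subsection $(\vartheta,M)=(\zeta',N-1)$ and $Z=g'\cdot\Psi$.

\begin{lemma}\label{lem:cavity}
Fix $b\in\mathbb R$ and a nonrandom probability measure $\nu$ on $\Sigma_{N-1}$. Let $m$ be the mean of $\hat\nu(\tau,\sigma_N)\propto\nu(\tau)e^{\sigma_N(Z(\tau)+b)}$, and let $\Delta$ be $T_N(m)$ with $h$ replaced by $b$. For each $\eta\in(0,1/2)$, every moment of $|\Delta|/(\lambda(\hat\nu)+1/N)^{1/2-\eta}$ is bounded uniformly in $N$, $\nu$, and $b$.
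\end{lemma}

\begin{proof}
Let $\nu_\pm\propto e^{\pm Z}\nu$, and let $\nu_0$ be the $\tau$-marginal of $\hat\nu$, which is a mixture of $\nu_+$ and $\nu_-$. Denote the means of $\nu,\nu_\pm,\nu_0$ by $m',m^\pm,m^0$. The densities of $\nu_\pm$ and $\nu_0$ with respect to $\nu$ lie between $1/\omega$ and $\omega$, where $\omega(\tau)=e^{|Z(\tau)|}\nu(e^{|Z|})$. Fix an integer $k\ge2$. Since $Z(\tau)$ has bounded variance, all moments of $\Omega=4\nu(\omega^{k+1})^{1/k}$ are bounded.

For $\|v\|\le1$, we have $|R(v,\tau-m')|\le2$. H\"older's inequality therefore gives, for $j\in\{+,-,0\}$,
\[
\nu_j\bigl(R(v,\tau-m')^2\bigr)\le\nu\bigl(\omega R(v,\tau-m')^2\bigr)\le\Omega\lambda(\nu)^{1-1/k}.
\]
Taking the supremum over $v$, and repeating the argument with $\nu$ and $\nu_0$ exchanged, we get
\begin{equation}\label{tilt}
\max\bigl(\lambda(\nu_j),\|m^j-m'\|^2\bigr)\le\Omega\lambda(\nu)^{1-1/k},\qquad\lambda(\nu)\le\Omega\lambda(\hat\nu)^{1-1/k}.
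\end{equation}
Let $\delta=(\lambda(\nu)+1/N)^{(1-1/k)/2}$. We write $O_*(\delta)$ for a quantity whose norm in each $L^r$ is at most $K_r\delta$.

We have the exact identity $m_N=\tanh(b+U)$, where $U=\frac12\log\nu(e^Z)-\frac12\log\nu(e^{-Z})$. The function $U-Z(m')$ is odd in $g'$, so it has mean zero. Its gradient is
\[
\frac12\sum_\pm\bigl(\nu_\pm(\Psi)-\Psi(m^\pm)\bigr)+\frac12\sum_\pm\bigl(\Psi(m^\pm)-\Psi(m')\bigr)=O_*(\delta),
\]
by Lemma \ref{lem:Psi} and \eqref{tilt}. The Gaussian Poincar\'e inequality in $L^r$ yields
\begin{equation}\label{cav1}
U=Z(m')+O_*(\delta).
\end{equation}

Next, write $Z(m^0)-Z(m')=g'\cdot V$, where $V=\Psi(m^0)-\Psi(m')=O_*(\delta)$. We have
\[
\frac{\partial V}{\partial g'_I}=D\Psi(m^0)J_I,\qquad J_I=\hat\nu\bigl((\tau-m^0)\sigma_N\Psi_I(\tau)\bigr).
\]
By the Cauchy-Schwarz inequality, $\|J_I\|^2\le\lambda(\nu_0)\nu_0(\Psi_I^2)$. Summing over $I$ gives $|DV|^2\le K\lambda(\nu_0)$, so $DV=O_*(\delta)$. Meyer's inequality \cite[Section 1.5]{Nua} states that, for $r>1$ and in any dimension,
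\[
\|g'\cdot V-\dv V\|_{L^r}\le K_r\bigl(\|V\|_{L^r}+\|DV\|_{L^r}\bigr).
\]
The divergence is the Onsager term. Indeed, by \eqref{Psi2} and $\|m^0\|^2=\|m\|^2+O(1/N)$,
\[
\dv V=\hat\nu\bigl(\sigma_ND\Psi(m^0)(\tau-m^0)\cdot\Psi(\tau)\bigr)=\zeta''(\|m\|^2)(1-\|m\|^2)m_N+O_*(\delta).
\]
Since $Z(m^0)=\partial_NX_N(m)$, these estimates and \eqref{cav1} show that $\Delta=O_*(\delta)$. Finally, \eqref{tilt} gives $\delta\le K\Omega(\lambda(\hat\nu)+1/N)^{(1-1/k)^2/2}$. Taking $k$ large completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:cavity}]
By symmetry, take $i=N$. Let $G'$ be the Gibbs measure of $H_N(\cdot,0)$ on $\Sigma_{N-1}$, which does not depend on $g'$. Write $\alpha=(\rho,\alpha_N)$. Let $\mathbb Q$ be the law under which, given the disorder, $\rho\sim G'$ and $\alpha_N$ is an independent uniform sign, with $y$ still defined by \eqref{defy}. Then
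\[
\frac{d\mathbb P}{d\mathbb Q}=\frac{e^{\alpha_N(Z(\rho)+h)}}{G'(\cosh(Z+h))}\le e^{|Z(\rho)+h|}.
\]
Under $\mathbb Q$, the vector $g'$ is independent of $(G',\alpha,y)$, so this density is bounded in $L^2(\mathbb Q)$. Moreover, $G_N^y=\hat\nu$ for $\nu(\tau)\propto G'(\tau)\exp\sum_{j<N}y_j\tau_j$ and $b=h+y_N$. Apply Lemma \ref{lem:cavity} under $\mathbb Q$, conditionally on $(G',y)$, and then the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sup}}

With $s$ uniform on $[0,t/N]$, the localized states satisfy the standard bounds \cite{Eld,EM}
\begin{equation}\label{loc}
\E\lambda(G_N^y)^2\le1/t,\qquad\E\KL(G_N^y|G_N)\le t/2.
\end{equation}
To recall why, fix the disorder and observe $s\alpha+B_s$, where $B$ is a Brownian motion in $\mathbb R^N$. The conditional mean of $\alpha$ is a martingale in $[-1,1]^N$ whose diffusion matrix is the conditional covariance $C_s$. Hence $\int_0^\infty\E\tr C_s^2\,ds\le N$, which gives the first bound. The expected relative entropy at time $s$ is the mutual information between $\alpha$ and $y$, which is at most $Ns/2$.

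Now let $t=N^{2/3}$. By \eqref{loc}, we have $2\lambda(G_N^y)\le N^{-1/3+\eta}$ with probability at least $1-4N^{-2\eta}$. In view of \eqref{pure}, this is the second assertion. Proposition \ref{prop:cavity} with large $r$ and a union bound show that, with probability at least $1-K/N$,
\[
\max_i|T_i^y(m)|\le N^{\eta/4}\bigl(\lambda(G_N^y)+1/N\bigr)^{1/2}.
\]
With probability at least $1-K/N$, we also have $\max_i|y_i|\le KN^{-1/6}\sqrt{\log N}$. Since $|T_i-T_i^y|\le|y_i|$, the first assertion follows. \qed

\section{The lower bound on the self-overlap}\label{sec:lower}

\begin{prop}\label{prop:lower}
If $t=t_N\to\infty$ and $t_N=o(N)$, then $\|\la\sigma\ra^y\|^2\ge q_P-o(1)$.
\end{prop}

\subsection{Nearly pure measures and the TAP free energy}

For $u\in[0,1]$, let $\Phi^{u,f}$ solve the PDE \eqref{pde} on $[0,u]$ with $\theta=1$, $\mu=\mu_P$, and terminal condition $f$ at time $u$. If $\psi$ is smooth and bounded with bounded derivatives, then
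\begin{equation}\label{pert}
\Phi^{u,\Phi(u,\cdot)+\psi}(0,h)\le\Phi(0,h)+\log\E e^{\psi(Y_u)}\le\Phi(0,h)+\E\psi(Y_u)+\tfrac12\|\psi\|_\infty^2.
\end{equation}
Indeed, let $d(s,x)$ be the difference of the two solutions. By It\^o's formula, $e^{d(s,Y_s)}$ has drift $\frac12\zeta''(1-\mu_P(s))(\partial_xd)^2e^d\ge0$, which gives the first inequality. The second is Hoeffding's lemma.

For $m\in[-1,1]^N$ and $q=\|m\|^2$, define
\begin{gather*}
\Lambda_\mu^\theta(q,a)=\inf_{x\in\mathbb R}\bigl(\Phi_\mu^\theta(q,x)-ax\bigr),\\
\TAP^\theta(m,\mu)=\frac1N\sum_i\Lambda_\mu^\theta(q,m_i)-\frac{\theta^2}2\int_q^1s\zeta''(s)\mu(s)ds,\qquad\mathcal F(m)=\frac{H_N(m)}N+\TAP^1(m,\mu_P).
\end{gather*}
The function $\Lambda=\Lambda^1_{\mu_P}$ is continuous on $[0,1]\times[-1,1]$, see \cite{CPS}. We use the following two results, each of which holds with probability tending to one.

\begin{enumerate}
\item[(A)] \cite[Theorem 1]{CPS}. Let $B_n(m)$ be the set of $(\sigma^1,\ldots,\sigma^n)$ with $|R(\sigma^\ell,m)-q|<\delta$ and $|R_{\ell\ell'}-q|<\delta'$ for all $\ell\ne\ell'$. Given $\theta$ and $\eta>0$, if $\delta,\delta'$ are small and $n$ is large, then for all $m$,
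\[
\frac1{nN}\log\sum_{B_n(m)}\exp\theta\sum_{\ell=1}^n\bigl(X_N(\sigma^\ell)-X_N(m)\bigr)\le\inf_\mu\TAP^\theta(m,\mu)+\eta.
\]
\item[(B)] \cite[Theorem 5]{CP}, with Gaussian concentration. Let $J$ be continuous on $[-1,1]$, and set $f(x)=\max_{|a|\le1}(ax+J(a))$. Given $u\in[0,1]$ and $\eta>0$, if $\delta$ is small, then
\[
\max_{|\|m\|^2-u|<\delta}\frac1N\Bigl(H_N(m)+\sum_iJ(m_i)\Bigr)\le\Phi^{u,f}(0,h)-\frac12\int_0^us\zeta''(s)\mu_P(s)ds+\eta.
\]
\end{enumerate}

\begin{lemma}\label{lem:TAP}
Let $\nu=\nu_N$ be random probability measures on $\Sigma_N$, with mean $m$ and $q=\|m\|^2$. Suppose that $\lambda(\nu)+N^{-1}\KL(\nu|G_N)=o(1)$ on some events $\mathcal E_N$. Then on $\mathcal E_N$,
\begin{equation}\label{gap}
D(\nu):=\frac{\nu(X_N)-X_N(m)}N\le\int_q^1\bigl(\zeta'(s)-\zeta'(q)\bigr)\mu_P(s)ds+o(1).
\end{equation}
If also $q=u+o(1)$ on $\mathcal E_N$ for a constant $u\ge q_P$, then on $\mathcal E_N$, for every polynomial $\phi$,
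\begin{equation}\label{law}
\frac1N\sum_i\phi(m_i)=\E\phi(\tanh Y_u)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pure}, $\nu^{\otimes n}(B_n(m))=1-o(1)$. Conditioning $\nu^{\otimes n}$ on $B_n(m)$ therefore lowers its entropy by at most $o(N)$ and changes its mean energy by $o(N)$. Let $S(\nu)$ be the entropy of $\nu$. The Gibbs variational principle and (A) give
\[
\theta D(\nu)+S(\nu)/N\le\inf_\mu\TAP^\theta(m,\mu)+o(1).
\]
Since $\log Z_N=\nu(H_N)+S(\nu)+\KL(\nu|G_N)$, we obtain, for each $\theta\ge1$,
\begin{equation}\label{low}
F+(\theta-1)D(\nu)\le\frac{H_N(m)}N+\inf_\mu\TAP^\theta(m,\mu)+o(1).
\end{equation}
In (B), the choice $J=\Lambda(u,\cdot)$ gives $f=\Phi(u,\cdot)$. Covering $[0,1]$ by finitely many small intervals, we conclude that
\begin{equation}\label{up}
\max_{x\in[-1,1]^N}\mathcal F(x)\le F+o(1).
\end{equation}

To prove \eqref{gap}, let $\theta>1$ and define $\varrho(s)$ for $s\in[q,1]$ by
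\[
\theta^2\bigl(\zeta'(\varrho(s))-\zeta'(q)\bigr)=\zeta'(s)-\zeta'(q).
\]
Choose $\mu$ with $\mu(\varrho(s))=\mu_P(s)$ for $s\in[q,1]$. In particular, $\mu(\cdot)=1$ on $[\varrho(1),1]$. A time change in \eqref{pde} gives $\Phi_\mu^\theta(q,x)=\Phi(q,x)+\frac{\theta^2}2\int_{\varrho(1)}^1\zeta''(s)ds$. Hence
\[
\TAP^\theta(m,\mu)-\TAP^1(m,\mu_P)=\frac12\int_q^1(s-\varrho(s))\zeta''(s)\mu_P(s)ds+\frac{\theta^2}2\int_{\varrho(1)}^1(1-s)\zeta''(s)ds.
\]
Since $\zeta'$ is convex and vanishes at zero,
\[
s/\theta^2\le\varrho(s)\le s,\qquad(s-\varrho(s))\zeta''(\varrho(s))\le(1-\theta^{-2})\bigl(\zeta'(s)-\zeta'(q)\bigr).
\]
Also, $\zeta''(s)/\zeta''(s/\theta^2)\to1$ uniformly on $(0,1]$ as $\theta\downarrow1$, because $\zeta''$ is a power of $s$ times a positive continuous function on $[0,1]$. The above difference is therefore at most
\[
(\theta-1)\int_q^1\bigl(\zeta'(s)-\zeta'(q)\bigr)\mu_P(s)ds+o(\theta-1),
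\]
uniformly in $q$. Insert this and \eqref{up} into \eqref{low}, divide by $\theta-1$, and let $\theta\downarrow1$ after $N\to\infty$. This proves \eqref{gap}.

For \eqref{law}, use (B) with $J=\Lambda(u,\cdot)+c\phi$, where $c\in\mathbb R$. As $u\ge q_P$, the function $\Lambda(u,\cdot)$ is the Bernoulli entropy plus a constant, and so
\[
ax+\Lambda(u,a)\le\Phi(u,x)-\tfrac12(a-\tanh x)^2.
\]
It follows that $f(x)\le\Phi(u,x)+c\phi(\tanh x)+Kc^2$. By \eqref{pert},
\[
\mathcal F(m)+\frac cN\sum_i\phi(m_i)\le F+c\,\E\phi(\tanh Y_u)+Kc^2+o(1).
\]
On the other hand, $\mathcal F(m)\ge F-o(1)$ by \eqref{low} with $\theta=1$. Letting $c\to0$ from both sides gives \eqref{law}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Take $(\vartheta,M)=(\zeta,N)$, $m=\la\sigma\ra^y$, $q=\|m\|^2$, and $V=\la\Psi\ra^y-\Psi(m)$. Then $D(G_N^y)=N^{-1/2}g\cdot V$. We integrate by parts in $g$ with $(\alpha,s,z)$ fixed, remembering that $\alpha$ carries the weight $G_N(\alpha)$:
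\[
\E D(G_N^y)=N^{-1/2}\E\dv_gV+\E\bigl[V\cdot(\Psi(\alpha)-\la\Psi\ra)\bigr].
\]
The last term tends to zero by \eqref{Psi1} and \eqref{loc}. Direct differentiation gives
\[
N^{-1/2}\dv_gV=\bigl\la|\Psi|^2\bigr\ra^y-\bigl|\la\Psi\ra^y\bigr|^2-\bigl\la D\Psi(m)(\sigma-m)\cdot\Psi(\sigma)\bigr\ra^y.
\]
By Lemma \ref{lem:Psi}, this equals $\zeta(1)-\zeta(q)-\zeta'(q)(1-q)$ up to an error that vanishes in $L^1$. Thus
\[
\E D(G_N^y)=\E\int_q^1\bigl(\zeta'(s)-\zeta'(q)\bigr)ds+o(1).
\]
By \eqref{loc}, Lemma \ref{lem:TAP} applies to $G_N^y$. Since $D(G_N^y)$ is bounded in $L^2$, we may take expectations in \eqref{gap} to get
\[
\lim_{N\to\infty}\E\int_q^1\bigl(\zeta'(s)-\zeta'(q)\bigr)\bigl(1-\mu_P(s)\bigr)ds=0.
\]
The integral is a continuous nonnegative function of $q$, and it is positive for $q<q_P$. \qed

\section{The upper bound on the overlap}\label{sec:upper}

This section proves \eqref{EA1}. For $u>q_P$, let $\gamma_v$ be the centered Gaussian density with variance $v=\zeta'(u)-\zeta'(q_P)$. After time $q_P$, the drift of $Y$ is $\zeta''\tanh Y$. By Girsanov's theorem, $Y_u$ has density
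\begin{equation}\label{density}
p_u(x)=e^{-v/2}\cosh x\;\E\frac{\gamma_v(x-Y_{q_P})}{\cosh Y_{q_P}}.
\end{equation}
Two consequences will be used. First, $p_u/\cosh$ extends to an entire function. Second,
\[
1-\Gamma(u)=e^{-v/2}\E\bigl[\sech(Y_{q_P})(\gamma_v*\sech)(Y_{q_P})\bigr]
\]
is real analytic on a neighborhood of $(q_P,1]$. Since $\Gamma(1)<1$, the solutions of $\Gamma(u)=u$ in $(q_P,1]$ are isolated. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:pair}
Let $U\subset(q_P,1]$ be a compact set on which $\Gamma(u)\ne u$. Then there is $c>0$ such that $\E\la\one_{\{R_{12}\in U\}}\ra\le e^{-cN}$ for all large $N$.
\end{lemma}

\subsection{Isolation of the states}

Suppose that \eqref{EA1} fails along a subsequence. Pass to a further subsequence along which the overlap array of the cavity measure $G'$ converges in law. By the Dovbysh-Sudakov theorem \cite[Chapter 1]{Pan13}, its off-diagonal limit is $(v^\ell\cdot v^{\ell'})$, where the $v^\ell$ are sampled from a random measure $\cG$ on the unit ball of a Hilbert space. Given $\cG$, let $\xi(v)$ be the Gaussian process with mean $h$ and covariance $\zeta'(v\cdot v')$, and put
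\[
\hat\cG(dv)\propto\cosh\xi(v)\,e^{-\zeta'(|v|^2)/2}\cG(dv).
\]
For a continuous function $f$ of the overlaps of $n$ distinct replicas and a set $I\subseteq\{1,\ldots,n\}$, the usual cavity formula gives
\begin{equation}\label{cavlim}
\lim_{N\to\infty}\E\Bigl\la f\prod_{\ell\in I}\sigma_N^\ell\Bigr\ra=\E\int f\prod_{\ell\in I}\tanh\xi(v^\ell)\,d\hat\cG^{\otimes n}.
\end{equation}
To verify it, express the left-hand side through $G'$. The denominator $G'(\cosh(Z+h))$ is at least one, and it can be replaced by an average over many further replicas, with an error that is small uniformly in $N$. The result depends continuously on finitely many overlaps. In the limit, each $Z(\tau^\ell)+h$ becomes $\xi(v^\ell)$ plus an independent Gaussian variable of variance $\zeta'(1)-\zeta'(|v^\ell|^2)$. Integrating out these variables gives $\hat\cG$.

Let $\mu_*$ be the limiting law of $R_{12}$, and let $u=\max\supp\mu_*>q_P$. The measures $\cG$ and $\hat\cG$ have the same support. Almost surely, $v\cdot v'\in\supp\mu_*$ for all $v,v'\in\supp\cG$. In particular, $|v|^2\le u$ on $\supp\cG$ and $\supp\mu_*\subseteq[-u,u]$. We call the model \emph{symmetric} if $h=0$ and $\zeta$ is even.

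\begin{lemma}\label{lem:gap}
There is $\kappa\in(0,1)$ such that $\supp\mu_*\subseteq[-\kappa u,\kappa u]\cup\{-u,u\}$. Moreover, $-u\in\supp\mu_*$ only if the model is symmetric.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pair}, $u$ is an isolated point of $\supp\mu_*$. In the symmetric case, $\mu_*$ is symmetric and we are done. Otherwise it suffices to show that $-u\notin\supp\mu_*$.

Suppose that $h\ne0$. As a function of the field, $F$ is convex and lies below the Parisi functional at $\mu_P$, with equality at $h$. It is therefore differentiable at $h$, with derivative $b=\partial_x\Phi(0,h)\ne0$. By convexity and concentration, $N^{-1}\sum_i\sigma_i\to b$ in probability. Hence $(R_{\ell\ell'}-b^2)$ is also a Gram array in the limit. The vectors in its Dovbysh-Sudakov representation have squared norm at most $u-b^2$, so $\supp\mu_*\subseteq[2b^2-u,u]$.

Suppose instead that $\beta_p\ne0$ for an odd $p$. The differentiability of the Parisi formula in $\beta_p$ gives $\E\la R_{12}^p\ra\to\int x^pd\mu_P$ and the Ghirlanda-Guerra identities for this one power, see \cite{Pan08,Pan10} and \cite[Section 3.7]{Pan13}. Thus the limiting array satisfies, for bounded measurable $f=f(R_{12})$,
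\[
\E f\,(R_{13}^p+R_{23}^p)=\E f\,\Bigl(R_{12}^p+\int x^pd\mu_P\Bigr).
\]
Take $f=\one_{\{R_{12}<-u+\delta\}}$. On this event $|v^1+v^2|^2\le2\delta$, so the left-hand side is at least $-p\sqrt{2\delta}\,\E f$. The right-hand side is at most $(q_P^p-(u-\delta)^p)\E f$. Since $u>q_P$, this forces $\E f=0$ for small $\delta$.
\end{proof}

Let $\mathcal A=\{a\in\supp\cG:|a|^2=u\}$. By Lemma \ref{lem:gap}, the points of $\mathcal A$ are isolated atoms of $\cG$. Two points of $\supp\cG$ have scalar product $u$ exactly when they are the same point of $\mathcal A$. Put $W_a=\hat\cG(\{a\})$. As $\mu_*(\{u\})>0$, the numbers $A_n=\E\sum_{a\in\mathcal A}W_a^n$ are positive.

\subsection{The law of the cavity field}

\begin{lemma}\label{lem:indep}
For $n\ge1$ and bounded measurable $\phi$,
\[
\E\sum_{a\in\mathcal A}W_a^n\phi(\xi(a))=A_n\int\phi(x)p_u(x)dx.
\]
\end{lemma}

\begin{proof}
Let $\chi:[-1,1]\to[0,1]$ be continuous, with $\chi=0$ on $[-1,\kappa u]$ and $\chi=1$ on $[u,1]$. For $\alpha\sim G_N$, let $w=G_N(\chi(R(\cdot,\alpha)))$ and $\nu=\chi(R(\cdot,\alpha))G_N/w$, and let $m$ be the mean of $\nu$. By \eqref{cavlim},
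\[
\E\bigl\la\chi(R_{12})\chi(R_{13})(R_{23}-u)^2\bigr\ra\to0.
\]
On the event $\{w\ge\delta\}$, we thus have $\lambda(\nu)=o(1)$, $\|m\|^2=u+o(1)$, and $\KL(\nu|G_N)\le\log(1/\delta)$. So \eqref{law} holds on this event, for every $\delta>0$. Let $k\ge1$ and $b_k=\E\tanh^kY_u$. For $n\ge k+1$, symmetry among the sites gives
\[
\E\Bigl\la\prod_{\ell=2}^n\chi(R_{1\ell})\bigl(\sigma_N^2\cdots\sigma_N^{k+1}-b_k\bigr)\Bigr\ra=\E\Bigl\la w^{n-1}\Bigl(\frac1N\sum_im_i^k-b_k\Bigr)\Bigr\ra\to0.
\]
By \eqref{cavlim}, this means that $\E\sum_aW_a^n(\tanh^k\xi(a)-b_k)=0$ for $n\ge k+1$. The finite signed measure $\E\sum_aW_a(\tanh^k\xi(a)-b_k)\delta_{W_a}$ on $(0,1]$ therefore has vanishing moments of all large orders, so it is zero. Hence the identity holds for all $n,k\ge1$. The moments of $\tanh\xi(a)$ determine its law, and the lemma follows.
\end{proof}

\subsection{Proof of \eqref{EA1}}

Given $\cG$ and $a\in\mathcal A$, decompose
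\[
\xi(v)=r_a(v)\xi(a)+\xi_a(v),\qquad r_a(v)=\zeta'(a\cdot v)/\zeta'(u),
\]
where the process $\xi_a$ is independent of $\xi(a)$. For $v\in\supp\cG\setminus\{a,-a\}$, Lemma \ref{lem:gap} gives $|r_a(v)|\le\zeta'(\kappa u)/\zeta'(u)\le\kappa$. The point $-a$ can be charged only in the symmetric case, where $\xi(-a)=-\xi(a)$. Consequently, $W_a=\cosh\xi(a)/D_a(\xi(a))$, where
\begin{gather*}
D_a(x)=\iota_a\cosh x+S_a(x),\qquad\iota_a=1+\frac{\cG(\{-a\})}{\cG(\{a\})},\\
S_a(x)=\frac1{\cG(\{a\})}\int_{v\ne\pm a}\cosh\bigl(r_a(v)x+\xi_a(v)\bigr)e^{(\zeta'(u)-\zeta'(|v|^2))/2}\cG(dv).
\end{gather*}
Let $\gamma$ be the density of $N(h,\zeta'(u))$, which is the law of $\xi(a)$ given $\cG$. By Lemma \ref{lem:indep}, for $n=1,2$ and almost every real $x$,
\begin{equation}\label{key}
\E\sum_{a\in\mathcal A}\frac{\cosh^{n-1}x}{D_a(x)^n}=A_n\Xi(x),\qquad\Xi(x):=\frac{p_u(x)}{\gamma(x)\cosh x}.
\end{equation}
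The function $\Xi$ is entire by \eqref{density}. Since $\re\cosh(x+i\theta)=\cosh x\cos\theta$, we have
\[
\re D_a(x+i\theta)\ge\frac{\cos\theta}{\cG(\{a\})}\quad\mbox{for }|\theta|<\pi/2.
\]
As $\sum_a\cG(\{a\})\le1$, the left-hand side of \eqref{key} is analytic in this strip. Thus \eqref{key} holds throughout the strip.

Take $x=i\theta$ with $0\le\theta<\pi/2$. Put $d_a(\theta)=\iota_a\cos\theta+S_a(0)$ and $c=\cos(\kappa\pi/2)>0$. Then
\[
c\,d_a(\theta)\le\re D_a(i\theta)\le|D_a(i\theta)|\le d_a(\theta),
\]
and hence $\re(1/D_a(i\theta))\ge c/d_a(\theta)$. Let $\theta\uparrow\pi/2$ in \eqref{key} with $n=1$. By monotone convergence,
\begin{equation}\label{contr}
0<c\,\E\sum_{a\in\mathcal A}\frac1{S_a(0)}\le A_1\re\Xi(i\pi/2)<\infty.
\end{equation}
In particular, $S_a(0)>0$ almost surely. With $n=2$, \eqref{key} gives
\[
A_2|\Xi(i\theta)|\le c^{-2}\,\E\sum_{a\in\mathcal A}\frac{\cos\theta}{d_a(\theta)^2}.
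\]
Each term on the right is at most $1/S_a(0)$ and tends to zero as $\theta\uparrow\pi/2$. By \eqref{contr} and dominated convergence, $\Xi(i\pi/2)=0$. This contradicts \eqref{contr}, and \eqref{EA1} is proved. \qed

\section{From localized states to TAP equations}\label{sec:final}

We fix $\epsilon>0$ and write $w=G_N(\Sigma_N^\alpha)$, $m^\alpha=\la\sigma\ra^\alpha$, and $m^y=\la\sigma\ra^y$. The same sample $\alpha$ defines both states. We use the entropy inequality
\begin{equation}\label{ent}
P(E)\log\bigl(1/Q(E)\bigr)\le\KL(P|Q)+\log2,
\end{equation}
valid for probability measures $P,Q$ and any event $E$.

\subsection{Proof of Theorem \ref{thm:EA}}

It remains to prove \eqref{EA2}. Let $t_N\to\infty$ with $t_N=o(N)$. Given the disorder and $(s,y)$, the law of $\alpha$ is $G_N^y$. Thus \eqref{pure}, \eqref{loc}, and Proposition \ref{prop:lower} imply that $G_N^y(\Sigma_N^\alpha)=1-o(1)$. By \eqref{loc} and \eqref{ent}, we have $\log(1/w)\le t_N^2$ with probability tending to one. The law of $w$ does not depend on $t_N$, which may diverge arbitrarily slowly. Hence $1/w$ is tight. \qed

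\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{EA1}, there are $\delta_N\downarrow0$ and $p_N\downarrow0$ with $\E\la\one_{\{R_{12}>q_P+\delta_N\}}\ra\le p_N$. Choose $t_N\to\infty$ such that $t_N=o(N)$ and $t_N=o(\log(1/p_N))$. Apply \eqref{ent} to the joint laws of the disorder, $(s,y)$, and two replicas, drawn from $G_N^y$ and from $G_N$ respectively. By \eqref{loc},
\[
\E\bigl\la\one_{\{R_{12}>q_P+\delta_N\}}\bigr\ra^y\le\frac{t_N+\log2}{\log(1/p_N)}\to0.
\]
Therefore $\|m^y\|^2=\la R_{12}\ra^y\le q_P+o(1)$. Since $1/w$ is tight, we also have
\[
\|m^\alpha\|^2\le q_P+\delta_N+w^{-2}\bigl\la\one_{\{R_{12}>q_P+\delta_N\}}\bigr\ra\le q_P+o(1).
\]
Next, let $\sigma\sim G_N$ be independent of $(\alpha,s,y)$ given the disorder. Conditioning on $\sigma$ and $(s,y)$ shows that $\E\la R(\sigma,\alpha-m^y)^2\ra\le\E\lambda(G_N^y)\to0$. By the definition of $\Sigma_N^\alpha$,
\[
R(m^\alpha,m^y)\ge\la R(\sigma,\alpha)\ra^\alpha-w^{-1}\bigl\la|R(\sigma,\alpha-m^y)|\bigr\ra\ge q_P-\epsilon-o(1).
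\]
The last three estimates yield
\begin{equation}\label{close}
\|m^\alpha-m^y\|^2\le2\epsilon+o(1).
\end{equation}

Write $T=(T_1,\ldots,T_N)$. Proposition \ref{prop:cavity}, \eqref{loc}, and $\E y_i^2\le2t_N/N$ give $\E\|T(m^y)\|^2\to0$. On the event \eqref{lip}, the map $T$ is $K$-Lipschitz for $\|\cdot\|$. Since $|T_i|\le2$, it follows from \eqref{close} that
\[
\limsup_{N\to\infty}\E\bigl\la\|T(m^\alpha)\|^2\bigr\ra\le K\epsilon.
\]
By symmetry among the sites, this is the assertion. \qed

\begin{remark}\label{rem:compare}
Suppose that $\Gamma(u)\ne u$ for all $u\in(q_P,1]$. Then Lemma \ref{lem:pair} and \eqref{ent} give $\|m^y\|^2\le q_P+o(1)$ whenever $t_N=o(N)$. In this case, \eqref{close} also holds for the states of Theorem \ref{thm:sup}. Without this condition, we know \eqref{close} only when $t_N$ diverges slowly, while Proposition \ref{prop:lower} still applies to $t_N=N^{2/3}$.
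\end{remark}

\begin{appendices}

\section{Proof of Lemma \ref{lem:pair}}\label{app}

We use the two-replica form of Guerra's interpolation, due to Talagrand \cite{Tal06}, see also \cite{Chen17}. It usually requires $\zeta$ to be convex on $[-1,1]$. For overlaps above $q_P$, Panchenko's synchronization mechanism removes this requirement.

Let $u_N\to u>q_P$ be attainable overlaps, and let $\mathcal S_N=\{(\sigma^1,\sigma^2):R_{12}=u_N\}$. We claim that
\begin{equation}\label{pairbound}
\limsup_{N\to\infty}\frac1N\E\log\sum_{\mathcal S_N}e^{H_N(\sigma^1)+H_N(\sigma^2)}\le2F-\frac14(\Gamma(u)-u)^2.
\end{equation}
The overlap takes at most $N+1$ values, so the lemma follows from \eqref{pairbound} by compactness and Gaussian concentration.

Take $0=q_0<\cdots<q_k=u$ and $0<x_0<\cdots<x_{k-1}\le1$, and let $\mu(s)=x_j$ on $[q_j,q_{j+1})$. Let $(v_a)_{a\in\mathbb N^k}$ be the weights of the Ruelle probability cascade with parameters $x_j/2$. Put $\Theta(s)=s\zeta'(s)-\zeta(s)$. Let $z_i(a)$ and $z'(a)$ be independent centered Gaussian fields with covariances $\zeta'(q_{a\wedge a'})$ and $\Theta(q_{a\wedge a'})$. For $r\in[0,1]$, define
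\begin{align*}
H_r&=\sqrt r\bigl(X_N(\sigma^1)+X_N(\sigma^2)+2\sqrt Nz'(a)\bigr)+\sum_i\bigl(\sqrt{1-r}\,z_i(a)+h\bigr)(\sigma_i^1+\sigma_i^2),\\
\varphi(r)&=\frac1N\E\log\sum_av_a\sum_{\mathcal S_N}e^{H_r}.
\end{align*}
For two samples $(\sigma^1,\sigma^2,a)$ and $(\tilde\sigma^1,\tilde\sigma^2,\tilde a)$ from the associated Gibbs measure, let $Q$ be the $2\times2$ matrix with entries $Q_{jl}=R(\sigma^j,\tilde\sigma^l)$. Gaussian integration by parts gives
\begin{gather*}
\varphi'(r)=\zeta(1)-\zeta'(u)+\Theta(u)-\tfrac12\E\bigl\la\mathcal R(Q,q_{a\wedge\tilde a})\bigr\ra_r+o(1),\\
\mathcal R(Q,s)=\sum_{j,l=1}^2\bigl(\zeta(Q_{jl})-Q_{jl}\zeta'(s)+\Theta(s)\bigr).
\end{gather*}

We first check that $\mathcal R(Q,s)\ge0$ if $s\in[0,1]$ and $Q$ is symmetric and positive semidefinite. In this case, $e_\pm=(Q_{11}+Q_{22}\pm2Q_{12})/4$ are nonnegative. By convexity on $[0,1]$ and the binomial formula,
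\[
\sum_{j,l}\zeta(Q_{jl})\ge2\zeta(e_++e_-)+2\zeta(e_+-e_-)\ge4\zeta(e_+)\ge4\bigl(e_+\zeta'(s)-\Theta(s)\bigr).
\]
Since $\sum_{j,l}Q_{jl}=4e_+$, the claim follows.

We now use the synchronization theorem \cite[Section 5]{Pan18}. Consider a Gibbs measure on vector spin configurations with a constant self-overlap matrix, whose log-partition function has fluctuations $O(\sqrt N)$. The theorem provides an independent Gaussian perturbation of variance $o(N)$, depending on auxiliary random parameters, with the following property. Under the perturbed measure, and on average over the parameters, the distance from $Q$ to the symmetric positive semidefinite matrices tends to zero. No convexity of the covariance is needed for this statement. The self-overlap matrix is constant on $\mathcal S_N$, and the fluctuation bound holds for $H_r$ with the cascade weights as in \cite[Section 3.4]{Pan13}. Adding the perturbation changes $\varphi$ by $o(1)$ and preserves the formula for $\varphi'$. We conclude that
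\begin{equation}\label{interp}
\varphi(1)\le\varphi(0)+\zeta(1)-\zeta'(u)+\Theta(u)+o(1).
\end{equation}

By the standard properties of the cascades \cite[Section 2.3]{Pan13}, $\varphi(1)$ is the constrained free energy in \eqref{pairbound} plus $\int_0^u\mu(s)\Theta'(s)ds$. To bound $\varphi(0)$, insert the factor $e^{cN(R_{12}-u_N)}$, where $c\in\mathbb R$, and drop the constraint. Hoeffding's lemma gives
\[
\log\sum_{\varepsilon_1,\varepsilon_2=\pm1}e^{x(\varepsilon_1+\varepsilon_2)+c\varepsilon_1\varepsilon_2}\le2f(x)+\frac{c^2}2,\qquad f(x)=\log2\cosh x+\frac c2\tanh^2x.
\]
The cascade recursion with parameters $x_j/2$ and terminal condition $2f$ equals twice the recursion with parameters $x_j$ and terminal condition $f$. As $\mu(\cdot)\to\mu_P(\cdot)$ in $L^1[0,u]$, the resulting bound on $\limsup_N\varphi(0)$ tends to $2\Phi^{u,f}(0,h)-cu+c^2/2$. By \eqref{pert}, this is at most
\[
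2\Phi(0,h)-\zeta'(1)+\zeta'(u)+c(\Gamma(u)-u)+c^2.
\]
Since $\mu_P(s)=1$ for $s\ge u$, \eqref{interp} now bounds the left-hand side of \eqref{pairbound} by
\[
2\Phi(0,h)-\int_0^1\mu_P(s)\Theta'(s)ds+c(\Gamma(u)-u)+c^2=2F+c(\Gamma(u)-u)+c^2.
\]
The choice $c=(u-\Gamma(u))/2$ proves \eqref{pairbound}. \qed

\end{appendices}

\end{document}
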